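\documentclass[12pt,a4paper]{amsart}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}
\usepackage{amssymb}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\tors}{{\rm tors}}
\newcommand{\EHM}{{\rm EHM}}
\newcommand{\Ab}{{\rm Ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
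\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Eilenberg--Steenrod axioms and Nori motives]{Eilenberg--Steenrod axioms for varieties and the universality of Nori motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that four axioms of Eilenberg--Steenrod type force a homology theory on algebraic varieties to satisfy $h$-descent. The dimension axiom is the vanishing statement behind the basic lemma of Beilinson and Nori. We deduce that, over an algebraically closed field, \'etale homology is the only such theory with finite values. Over any infinite perfect field, Nori's category is universal among such theories having torsion-free coefficients and values in an abelian category without infinitely divisible subobjects. This gives a complete algebraic axiomatisation, with one infinitary rule, of the regular theory of singular homology.
\end{abstract}

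\maketitle

\section*{Introduction}

Nori's category $\EHM$ of effective homological motives over a subfield of $\C$ is extracted from singular homology, see \cite{HMS}. In the form given to the construction by Barbieri-Viale and Prest \cite{BP}, one takes the quiver $D$ of triples $(X,Y,i)$, forms Freyd's free abelian category $\Ab(D)$, and divides by the objects on which singular homology vanishes. The resulting universal property applies to a homology theory only after that theory has been compared with singular homology. The expectation recorded in \cite{BP} is stronger: every reasonable homology theory should factor through $\EHM$.

To make sense of this one needs axioms. In \cite{BV}, a regular theory $\T$ of homology is introduced, with the aim of obtaining mixed motives from its category $\cA[\T]$ by adding geometric axioms. However, the axioms known to produce $\EHM$ are \emph{all} the regular sequents valid in singular homology \cite{BCL, BV, BP}. Universal Weil cohomologies are constructed in \cite{BK, BV2}, where their identification with Andr\'e's and Nori's motives remains a hypothesis. The integral theory of \cite{RT} is again universal among theories that compare with the Betti one. For finite coefficients there is the rigidity theorem of Suslin and Voevodsky \cite{SV}, which identifies a theory once it is known to have transfers and to satisfy descent.

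Here we use the axioms of Eilenberg and Steenrod \cite{ES}. We call a representation $H$ of $D$ in an abelian category an \emph{ordinary homology theory} if it satisfies exactness, excision for closed subvarieties, $\A^1$-invariance and a dimension axiom. The last says, roughly, that a general coordinate grid cuts a smooth affine variety into pieces, each having homology only in the degree equal to its dimension (see \S\ref{axioms}). We assume no chain complexes, no Mayer--Vietoris sequence for open covers, no transfers and no K\"unneth formula.

Let $k$ be an infinite perfect field of characteristic exponent $p$.\\

\noindent{\bf Theorem A.} {\it Every ordinary homology theory is the homology of a functorial chain complex which satisfies descent for the $h$-topology. Finite correspondences act on the homology of smooth varieties, and multiplication by $p$ is invertible.}\\

\noindent{\bf Theorem B.} {\it Let $k$ be algebraically closed, and let $H$ be an ordinary homology theory such that each $H_i(X,Y)$ is killed by some positive integer. Then $H$ is isomorphic to \'etale homology with coefficients in $H_0(\Spec k)$.}\\

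For $k=\C$, this characterises singular homology with finite coefficients by purely algebraic conditions.

Call an abelian category \emph{separated} if, for every object $A$, a subobject contained in $nA$ for all $n\geq 1$ is zero. Finitely generated modules over a finitely generated commutative ring, or over $\Z_\ell$, form a separated category. So does any abelian category with a faithful exact functor to a separated one.

Let $\EHM(k)$ be the quotient of $\Ab(D)$ defined by the product of the $\ell$-adic homologies for $\ell\neq p$, and let $\tilde H:D\to\EHM(k)$ be the induced representation. For $k\subseteq\C$ this is Nori's category. Say that $H$ has \emph{torsion-free coefficients} if $H_0(X)$ is torsion-free whenever $\dim X=0$.\\

\noindent{\bf Theorem C.} {\it The category $\EHM(k)$ is separated, and $\tilde H$ is an ordinary homology theory with torsion-free coefficients. For any such theory $H$ with values in a separated abelian category $\cA$, there is an exact functor $F_H:\EHM(k)\to\cA$, unique up to natural isomorphism, with $F_H\tilde H=H$.}\\

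Thus the dotted arrow in
$$\xymatrix{& \EHM(k)\ar@{.>}[d]^{F_H}\\ D\ar@/^/[ur]^-{\tilde H}\ar[r]_-{H} & \cA}$$
exists although no comparison between $H$ and a classical theory is given. Theorem C determines $\EHM(k)$ by the same axioms in every characteristic. It also yields a completeness theorem for $\T$-motives (Corollary \ref{complete}).

The main new step is Theorem A. An $h$-covering can be dominated, in stages, by general complete intersections in cones over the base. After passing to high fibre powers, in the spirit of Milnor's join construction \cite{Mi}, the dimension axiom makes the difference between the covering and the base as highly connected as we like. The chain complexes are built by Nori's method. Theorems B and C then follow from the rigidity theorem of Suslin and Voevodsky.

A nonzero $\Q$-linear category is not separated. Theorem A applies to theories with values in such a category, but Theorem C does not, and we do not know whether separatedness can be dropped. In particular we prove neither the hypotheses of \cite{BK, BV2} nor independence of $\ell$ in positive characteristic (see \cite{vD} for the latter).

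Section 1 sets out the axioms and constructs the chain complexes. Section 2 proves descent. Section 3 proves the rest of Theorem A, then Theorems B and C, and ends with the consequences for $\T$-motives.

\subsection*{Notation}
A \emph{variety} is a reduced \emph{affine} scheme of finite type over $k$. Intersections and fibre products of varieties are given their reduced structure. A \emph{pair} $(X,Y)$ is a variety with a closed subvariety. Restricting to affine pairs does not change Nori's category, by the comparison with very good pairs in \cite[\S 9.2]{HMS}. We put $G={\rm Gal}(\bar k/k)$.

The target $\cA$ of a theory may be assumed small. Then $\cA$ embeds exactly in the Grothendieck category $\Ind\cA$. The kernel and cokernel of multiplication by $n$ on $A$ are written $A[n]$ and $A/n$.

\section{Ordinary homology theories}

We state the axioms, check them for \'etale homology, and lift any theory satisfying them to chain complexes.

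\subsection{The axioms}\label{axioms}
The quiver $D$ has vertices $(X,Y,i)$, with $(X,Y)$ a pair and $i\in\Z$. It has an arrow $(X,Y,i)\to(X',Y',i)$ for each morphism of pairs, and an arrow $\partial:(X,Y,i)\to(Y,Z,i-1)$ for each closed $Z\subseteq Y$. The values of a representation $H:D\to\cA$ are written $H_i(X,Y)$, and $H_i(X):=H_i(X,\emptyset)$.

Given a morphism $\phi=(\phi_1,\dots,\phi_r):X\to\A^r$ and a point $a\in k^r$, put
$$X_I:=\{\phi_j=a_j \text{ for all } j\in I\},\qquad X^{[s]}:=\bigcup_{|I|=s}X_I,$$
where $I\subseteq\{1,\dots,r\}$. So $X^{[s]}$ is the locus where at least $s$ of the equations $\phi_j=a_j$ hold, and $X^{[0]}=X$. Given also $f\in\cO(X)$, put
$$\partial X_I:=X_I\cap\big(\{f=0\}\cup X^{[|I|+1]}\big).$$

We say that $H$ is an \emph{ordinary homology theory} if the following hold.
\begin{itemize}
\item[(H1)] \emph{Exactness.} Each $H_i$ is a functor on pairs, $\partial$ is natural, and the long sequence of every triple $Z\subseteq Y\subseteq X$ is exact.
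\item[(H2)] \emph{Excision.} For closed subvarieties $Y,Z$ of a variety, the morphism $H_i(Y,Y\cap Z)\to H_i(Y\cup Z,Z)$ is an isomorphism.
\item[(H3)] \emph{Homotopy.} $H_i(X\times\A^1)\to H_i(X)$ is an isomorphism.
\item[(H4)] \emph{Dimension.} Let $\phi:X\to\A^r$ be finite and let $X_f=\{f\neq0\}$ be smooth of pure dimension $d$. Then there is a dense open $\Omega\subseteq\A^r$ such that, for all $a\in\Omega(k)$ and all $I$,
$$H_i(X_I,\partial X_I)=0\quad\text{for } i\neq d-|I|.$$
\end{itemize}

Axiom (H1) is the theory $\T$ of \cite{BV}. For $r=0$ and $f=1$, axiom (H4) is the classical dimension axiom: $H_i(\Spec k')=0$ for $i\neq 0$ and $k'/k$ finite.

The classical axiom would not suffice. Let $k$ be algebraically closed, let $n>1$ be prime to $p$, and take Suslin homology with $\Z/n$-coefficients of the base change to $k(t)$. This satisfies (H1)--(H3) and the classical dimension axiom. But $H_0(\G_m,1)=k(t)^\times/n$ is nonzero, so it is not \'etale homology.

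We shall use the usual consequence of (H1) and (H2). If $W$ is the union of closed subvarieties $B,W_1,\dots,W_n$, with $W_\alpha\cap W_\beta\subseteq B$ for $\alpha\neq\beta$, then
\begin{equation}\label{add}
H_i(W,B)\cong\bigoplus_\alpha H_i(W_\alpha,W_\alpha\cap B).
\end{equation}

\subsection{\'Etale homology}
For a prime $\ell\neq p$, let $H_i^\ell(X,Y)$ be the Pontryagin dual of $H^i_\et(X_{\bar k},Y_{\bar k};\Q_\ell/\Z_\ell)$. It is a finitely generated $\Z_\ell$-module with a continuous action of $G$. Put $\hat H:=\prod_{\ell\neq p}H^\ell$.

By \cite{BP}, a representation $H:D\to\cA$ extends, essentially uniquely, to an exact functor on $\Ab(D)$. We write this functor as $\Theta\mapsto H(\Theta)$, and define
$$\EHM(k):=\Ab(D)/\{\Theta:\hat H(\Theta)=0\}.$$
If $k\subseteq\C$ then $\hat H=H^{\rm sing}\otimes\hat\Z$. As $\hat\Z$ is faithfully flat over $\Z$, we recover Nori's category.

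The next statement is a form of the basic lemma \cite[Lemma 3.3]{Be}, \cite{N}. The proof is Beilinson's.

\begin{prop}\label{basic}
The representation $\hat H$ is an ordinary homology theory with torsion-free coefficients.
\end{prop}

\begin{proof}
Only (H4) needs an argument. It suffices to find $\Omega$ such that, for all $\ell\neq p$, the geometric cohomology $H^i(X_I,\partial X_I;\F_\ell)$ vanishes for $i\neq d-|I|$.

First let $a$ be the geometric generic point of $\A^r$. The inclusion $j:X_f\to X$ is affine and $\phi$ is finite, so $\cP=\phi_*j_!\F_\ell[d]$ is perverse on $\A^r$ \cite[\S 4.1]{BBD}. Its restriction to the geometric generic fibre of $\A^r\to\A^I$, shifted by $-|I|$, is again perverse. So it is enough to prove the following. If $\cP$ is perverse on $\A^r$ and $v$ is the inclusion of $\prod(\A^1-\{a_j\})$, with $a$ generic, then $R\Gamma(\A^r,v_!v^*\cP)$ is concentrated in degree $0$.

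Artin's theorem gives the vanishing in positive degrees. Let $u:\A^r\to(\PP^1)^r$ and $\bar v:V=\prod(\PP^1-\{a_j\})\to(\PP^1)^r$ be the inclusions. As $a$ is generic, $Ru_*\cP$ commutes with restriction to every intersection of the divisors $z_j=a_j$. Resolving extension by zero by these restrictions gives $Ru_*v_!v^*\cP\cong\bar v_!\bar v^*Ru_*\cP$. So our complex is $R\Gamma_c(V,Ru_*\cP)$. It vanishes in negative degrees because $V$ is affine and $Ru_*\cP$ is perverse.

It remains to spread out uniformly in $\ell$. Over the geometric generic point, \cite{dJ} provides compatible proper hypercoverings of $X_I$ and $\partial X_I$ by complements of normal crossing divisors in smooth projective schemes. Truncate them beyond the degree $\dim X+1$, and spread them out over a scheme quasi-finite and dominant over $\A^r$. There the cohomology of each term is locally constant and commutes with base change, for every $\ell\neq p$. By cohomological descent, the groups in question have constant dimension over a dense open set independent of $\ell$.
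\end{proof}

\subsection{Cellular complexes}
From now on $H$ is an ordinary homology theory with values in $\cA$. The following construction is due to Nori; compare \cite[\S 9.2]{HMS} and \cite{BV}.

\begin{lemma}\label{chains}
There is a functor $(X,Y)\mapsto C(X,Y)$ from pairs to chain complexes in $\Ind\cA$, concentrated in degrees $\geq0$, with natural isomorphisms $H_i(C(X,Y))\cong H_i(X,Y)$. For each triple the sequence
$$0\to C(Y,Z)\to C(X,Z)\to C(X,Y)\to0$$
is exact, with connecting morphism $\partial$.
\end{lemma}

\begin{proof}
Write $X^{(i)}$ for the directed system of closed subvarieties of $X$ of dimension $\leq i$. Evaluate $H$ on such systems by taking colimits in $\Ind\cA$. We claim that
\begin{equation}\label{cell}
H_j(X^{(i)}\cup Y,\,X^{(i-1)}\cup Y)=0\quad\text{for } j\neq i.
\end{equation}

Let $X''\subseteq X'$ be closed in $X$, of dimensions $\leq i-1$ and $\leq i$. Let $W$ be the union of the $i$-dimensional components of $X'$ not contained in $Y$. Choose $f\in\cO(W)$ that vanishes on the singular locus of $W$ and on the intersection of $W$ with $X''$, with $Y$ and with the other components of $X'$, but not on any component of $W$. Choose a closed embedding $\phi:W\to\A^r$ and a general $a$.

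Then $\partial W:=\partial W_\emptyset$ has dimension $<i$. Enlarge $X''$ by adding $\partial W$ and the components of $X'$ of dimension $<i$. By (H2), the homology of $(X'\cup Y,X''\cup Y)$ is now that of $(W,\partial W)$, which lies in degree $i$ by (H4). Such pairs are cofinal, so \eqref{cell} holds.

Put $C_i(X,Y):=H_i(X^{(i)}\cup Y,X^{(i-1)}\cup Y)$, with the boundary of a triple as differential. This is functorial, since morphisms do not raise the dimension of subvarieties. By \eqref{cell} and the usual argument for CW pairs, $H_i(X^{(i)}\cup Y,Y)$ is the object of $i$-cycles, and its map to $H_i(X,Y)$ is an epimorphism whose kernel is the object of boundaries.

Finally, apply (H1) to
$$X^{(i-1)}\cup Z\ \subseteq\ X^{(i-1)}\cup Y^{(i)}\cup Z\ \subseteq\ X^{(i)}\cup Z.$$
By (H2) and \eqref{cell}, the three pairs have homology only in degree $i$, equal to $C_i(Y,Z)$, $C_i(X,Z)$ and $C_i(X,Y)$. This gives the short exact sequence. Its connecting morphism is $\partial$ by naturality, again as for CW pairs.
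\end{proof}

We put $C(X):=C(X,\emptyset)$. By \eqref{add}, $C$ takes disjoint unions to direct sums.

\section{Descent via the dimension axiom}

Recall that an $h$-covering is a finite family of morphisms of finite type whose sum is a universal topological epimorphism \cite{V1}. Fix an $h$-covering $U\to X$ of varieties, and let $U^q$ be its $q$-th fibre power, with $U^0=X$. For a variety $T$ over $X$ put
$$\Phi(T):={\rm Tot}\big(\cdots\to C(T\times_XU^2)\to C(T\times_XU)\to C(T)\big),$$
with $C(T\times_XU^q)$ in column $q$. Descent means that $\Phi(X)$ is acyclic.

\subsection{Grids over a base}
An \emph{admissible family of dimension $\geq e$} over a variety $T$ is a morphism of varieties $\pi:E\to T$, together with $\phi:E\to\A^r$, such that:
\begin{itemize}
\item[(i)] $(\pi,\phi):E\to T\times\A^r$ is finite;
\item[(ii)] for every point $t$ of the scheme $T$, the reduced fibre of $\pi$ at $t$ is smooth over $\kappa(t)$ and equidimensional of dimension at least $e$.
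\end{itemize}
These conditions are preserved by any base change $T'\to T$. The $N$-th fibre power of $E$ over $T$, with its map to $\A^{rN}$, is admissible of dimension $\geq Ne$.

\begin{lemma}\label{connected}
Let $E$ be an admissible family of dimension $\geq e$ over $T$. There is a dense open $\Omega\subseteq\A^r$ such that, for all $a\in\Omega(k)$ and $s\geq0$,
$$H_i(E,E^{[s]})=0\quad\text{for } i\leq e-s.$$
\end{lemma}

\begin{proof}
We use Noetherian induction on $T$, the empty case being trivial. As $k$ is perfect, (ii) lets us choose $f\in\cO(T)$ such that $T_f$ is nonempty, irreducible and smooth, and $E_f\to T_f$ is smooth of pure relative dimension at least $e$. Then $E_f$ is smooth of some pure dimension $d\geq e$.

Choose a closed embedding $\psi:T\to\A^m$. The map $(\psi\pi,\phi):E\to\A^m\times\A^r$ is finite, so (H4) provides a dense open $\Omega'\subseteq\A^m\times\A^r$. Fix $b\in k^m$ such that the slice $\Omega'_b\subseteq\A^r$ is nonempty and
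$$T':=\{f=0\}\cup\bigcup_j\{\psi_j=b_j\}$$
is a proper subvariety of $T$. Let $E'=\pi^{-1}(T')$ and let $a\in\Omega'_b(k)$.

Apply (H4) to a subset $I$ of the last $r$ coordinates. It says that the pair
$$\big(E_I,\ E_I\cap(E'\cup E^{[|I|+1]})\big)$$
has homology only in degree $d-|I|$. Two distinct $E_I$ with $|I|=u$ meet inside $E^{[u+1]}$. So \eqref{add} shows that $(E^{[u]}\cup E',E^{[u+1]}\cup E')$ has homology only in degree $d-u$. For $u<s$ this degree exceeds $e-s$. Hence $H_i(E,E^{[s]}\cup E')=0$ for $i\leq e-s$.

On the other hand, $H_i(E^{[s]}\cup E',E^{[s]})\cong H_i(E',E'^{[s]})$ by (H2). By induction this vanishes for $i\leq e-s$, once $a$ lies in a suitable smaller open set. The sequence of the triple finishes the proof.
\end{proof}

\subsection{A criterion for descent}
Call a variety $T$ over $X$ \emph{negligible} if $\Phi(T')$ is acyclic for every morphism $T'\to T$. A variety mapping to a negligible one is negligible. We also have:
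\begin{itemize}
\item[(N1)] If $T\to X$ factors through $U$, then $T$ is negligible.
\item[(N2)] A finite union of negligible closed subvarieties is negligible.
\end{itemize}
For (N1), the rows of the double complex are contractible. For (N2), let $T'=T_1\cup T_2$. Excision in each column shows that
$$\Phi(T_1)/\Phi(T_1\cap T_2)\to\Phi(T')/\Phi(T_2)$$
is a quasi-isomorphism, and the claim follows.

\begin{prop}\label{criterion}
Let $T$ be a variety over $X$. Let $E\to T$ be an admissible family of dimension $\geq\rho$ which has a section, where $\rho\geq1$. Suppose that $E^{[\rho]}$ is negligible for all $a$ in a Zariski dense subset $\Sigma\subseteq k^r$. Then $T$ is negligible.
\end{prop}

\begin{proof}
The hypotheses are preserved by base change, so it is enough to show that $\Phi(T)$ is acyclic. Fix $N\geq1$. Let $W$ be the $N$-th fibre power of $E$ over $T$, and put
$$s=N(\rho-1)+1.$$

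Take $a=(a^1,\dots,a^N)\in\Sigma^N$. A point of $W^{[s]}$ satisfies at least $\rho$ of the equations belonging to one of the $N$ factors. So $W^{[s]}$ is a union of $N$ closed subvarieties, the $\nu$-th of which maps to the variety $E^{[\rho]}$ defined by $a^\nu$. By (N2), $W^{[s]}$ is negligible.

Now apply Lemma \ref{connected} to the finitely many families
$$W\times_XU^q\to T\times_XU^q,\qquad 0\leq q\leq N.$$
They are admissible of dimension $\geq N\rho$. As $\Sigma^N$ is dense in $\A^{rN}$, we may choose $a$ in all the resulting open sets.

The complex $\Phi(W)/\Phi(W^{[s]})$ is the total complex of a first quadrant double complex. Its columns $0,\dots,N$ have no homology in degrees $\leq N\rho-s=N-1$. Hence $H_i(\Phi(W))=0$ for $i<N$. The section makes $\Phi(T)$ a retract of $\Phi(W)$, and $N$ was arbitrary.
\end{proof}

\subsection{Proof of descent}
We apply the criterion to three kinds of cone.

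\begin{lemma}\label{linear}
Let $T$ be a variety over $X$.
\begin{itemize}
\item[(a)] If $T$ is covered by negligible principal open subsets, then it is negligible.
\item[(b)] Let $T$ be irreducible and let $\mathfrak a=(m_1,\dots,m_r)$ be a nonzero ideal of $\cO(T)$. If $V(\mathfrak a)$ and the $r$ standard charts of the blow-up of $\mathfrak a$ are negligible, then so is $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be an $\cO(T)$-module with support $T$ and generators $m_1,\dots,m_r$. Put $E=(\Spec\Sym M)_{\rm red}$ and $\phi_j=m_j$. Then $E$ is closed in $T\times\A^r$, it has the zero section, and its fibres are vector spaces of dimension at least $1$.

For $a\in(k^\times)^r$, the subvariety $\{\phi_j=a_j\}$ is isomorphic to the chart $D_+(m_j)$ of $\PP(M)$. By (N2) and Proposition \ref{criterion} with $\rho=1$, the variety $T$ is negligible if all these charts are.

For (a), take $M=\cO(T)$ and generators $m_j$ of the unit ideal. The charts are the open sets $T_{m_j}$. For (b), take $M=\mathfrak a$. Each chart is the union of the corresponding chart of the blow-up and a closed subvariety lying over $V(\mathfrak a)$, so (N2) applies.
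\end{proof}

\begin{lemma}\label{finite}
If $T'\to T$ is finite and surjective and $T'$ is negligible, then $T$ is negligible.
\end{lemma}

\begin{proof}
\emph{Step 1: $p>1$ and $T'=\{z^p=g\}$ with $g\in\cO(T)$.} Take
$$E=\{z^p=gw\}\subseteq T\times\A^2,\qquad \phi=w.$$
This is finite over $T\times\A^1$ and has the section $z=w=0$. Every reduced fibre is an affine line. For $a\in k^\times$ we have $\{w=a\}\cong T'$, because $k$ is perfect. So Proposition \ref{criterion} applies with $\rho=1$.

\emph{Step 2: splitting a polynomial.} Let $P\in\cO(T)[x]$ be monic of degree $m\geq1$. If $p>1$, assume that its coefficients are $q$-th powers, where $q\geq m$ is a power of $p$. Then for each $t\in T$ the roots of $P_t$ are separable over $\kappa(t)$. Indeed, for $p>1$ they are $q$-th powers of elements of degree at most $m$.

View $P$ as a morphism to $\Sym^m\A^1\cong\A^m$, the space of monic polynomials. Let
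$$S=T\times_{\Sym^m\A^1}(\A^1)^m$$
be the variety of ordered roots of $P$. We claim that $T$ is negligible if $S$ is.

The coordinates $x,y$ of $\A^2$ give two maps $\Sym^m\A^2\to\Sym^m\A^1$, which together form a finite morphism. Use $x$ to define
$$E=T\times_{\Sym^m\A^1}\Sym^m\A^2,$$
and use $y$ to define $\phi:E\to\A^m$. Then (i) holds, and the line $y=0$ provides a section.

To check (ii), extend scalars to the separable closure of $\kappa(t)$. Let $x_1,\dots,x_u$ be the distinct roots of $P_t$, with multiplicities $\lambda_1,\dots,\lambda_u$. Placing the $i$-th divisor on the line $x=x_i$ defines a morphism
$$\prod_i\Sym^{\lambda_i}\A^1\to\Sym^m\A^2$$
whose image is the fibre of $E$. Choose a polynomial $g_i(x)$ with $g_i(x_j)=\delta_{ij}$. The elementary symmetric functions in the $m$ values of $g_i(x)y$ pull back to the coordinates of the $i$-th factor. So this morphism is a closed immersion, and the reduced fibre is an affine $m$-space. Thus $E$ is admissible of dimension $\geq m$.

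Let $\Sigma\subseteq k^m$ be the dense set of polynomials with $m$ distinct roots in $k$. The symmetric group acts freely on configurations with distinct $y$-coordinates. So for $a\in\Sigma$, an ordering of the roots of $a$ identifies $E^{[m]}=\phi^{-1}(a)$ with $S$. Proposition \ref{criterion} with $\rho=m$ proves the claim.

\emph{Step 3: the general case.} By (N2) we may assume $T$ irreducible. The algebra $\cO(T')$ is generated over $\cO(T)$ by finitely many elements $y_j$, all of them roots of one monic polynomial $P$. If $p>1$, repeated use of Step 1 lets us replace $T$ by the irreducible variety obtained by adjoining $q$-th roots of the coefficients of $P$, and $T'$ by its base change. So Step 2 applies.

Before reduction $S$ is finite and flat over $T$. Hence each irreducible component $S_\alpha$ dominates $T$. Choose a point of $T'$, over $T$, with values in an algebraic closure of the function field of $S_\alpha$. Its coordinates $y_j$ are among the roots of $P$, which are regular functions on $S_\alpha$. They satisfy the equations of $T'$ generically, hence everywhere. So $S_\alpha$ maps to $T'$ over $T$, and is negligible. By (N2) so is $S$, and therefore so is $T$.
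\end{proof}

\begin{theorem}\label{descent}
For every $h$-covering $U\to X$ of varieties, the complex $\Phi(X)$ is acyclic.
\end{theorem}

\begin{proof}
We show by Noetherian induction that every closed subvariety $T\subseteq X$ is negligible. By (N2) we may assume $T$ irreducible.

By \cite[Theorem 3.1.9]{V1}, the $h$-covering $U\times_XT\to T$ has a refinement
$$\{V_i\to V\to\tilde T\to T\}.$$
Here $\tilde T$ is the blow-up of a nonzero ideal $\mathfrak a$, the morphism $V\to\tilde T$ is finite and surjective, and the $V_i$ form an open cover of $V$.

Let $T_j$ be a standard chart of $\tilde T$. Its reduced preimage in $V$ is affine, and is covered by principal open sets each contained in some $V_i$. It is therefore negligible by (N1) and Lemma \ref{linear}(a). So $T_j$ is negligible by Lemma \ref{finite}. Since $V(\mathfrak a)$ is negligible by induction, Lemma \ref{linear}(b) shows that $T$ is.
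\end{proof}

\section{Nori motives via rigidity}

We now test $H$ against the injective objects $J$ of $\Ind\cA$. The functors $\Hom(-,J)$ are exact and jointly faithful. Moreover, a morphism $\Hom(M',J)\to\Hom(M,J)$ which is natural in $J$ comes from a unique morphism $M\to M'$.

\subsection{Transfers and rigidity}
We use the following known facts.
\begin{itemize}
\item[(R1)] The restriction to smooth schemes of an $h$-sheaf of $\Z[1/p]$-modules is, functorially, a presheaf with transfers \cite[\S 6]{SV}, \cite[\S 10.5]{CD1}.
\item[(R2)] Let $\cF$ be a homotopy invariant presheaf with transfers, killed by an integer prime to $p$. Then its \'etale sheafification on smooth schemes is the inverse image of its restriction to the small \'etale site of $\Spec k$ \cite[Theorem 7.20]{MVW}.
\item[(R3)] For a torsion discrete $G$-module $\Lambda$, we have $H^*_h(X,\Lambda)=H^*_\et(X,\Lambda)$ \cite[\S 10]{SV}, \cite[\S 5.3]{CD2}.
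\item[(R4)] Every $k$-scheme of finite type has an $h$-covering by smooth schemes \cite{dJ}.
\end{itemize}

Put $L(X,Y):=\Hom(C(X,Y),J)$, a complex with cohomology $\Hom(H_i(X,Y),J)$. By passing to reduced schemes, regard $L$ as a presheaf on affine $k$-schemes of finite type. It takes finite disjoint unions to products, and it satisfies \v Cech descent for $h$-coverings by Theorem \ref{descent}. As it is concentrated in degrees $\geq0$, it follows that
\begin{equation}\label{hyper}
L(X)\simeq R\Gamma_h(X,L_h)
\end{equation}
for affine $X$, where $L_h$ is the sheafification. The same holds for $L\otimes\Q$. By (H3), the right hand side of \eqref{hyper} is homotopy invariant on affine schemes, hence on all schemes of finite type.

\begin{proof}[Proof of Theorem A]
The first assertion is Lemma \ref{chains} together with Theorem \ref{descent}.

Suppose $p>1$; we follow \cite[Proposition 3.3.3]{V2}. By homotopy invariance, $R\Hom(-,L_h)$ inverts $M\otimes\Z[\A^1]\to M$ for every $h$-sheaf $M$. Multiplication $\G_a\otimes\Z[\A^1]\to\G_a$ is a homotopy from $0$ to the identity. So $R\Hom(\G_a\otimes\Z[X],L_h)=0$. The Artin--Schreier sequence then gives $R\Hom(\Z[X]/p,L_h)=0$. Thus $p$ is invertible on $\Hom(H_i(X),J)$ for every $J$. It is therefore invertible on $H_i(X)$, and on $H_i(X,Y)$ by (H1).

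In any characteristic we may now resolve $L_h$ by injective sheaves of $\Z[1/p]$-modules. By (R1) and \eqref{hyper}, finite correspondences act on the groups $\Hom(H_i(X),J)$ for smooth $X$. The action is natural in $J$, so it comes from an action on the objects $H_i(X)$.
\end{proof}

Let $K(X,Y)$ be the fibre of $L(X,Y)\to L(X,Y)\otimes\Q$. There are natural exact sequences
\begin{equation}\label{uct}
0\to\Hom(H_{i-1},J)\otimes\Q/\Z\to H^i(K)\to\Hom(H_i,J)_\tors\to0,
\end{equation}
in which we omit the pair $(X,Y)$. Define a discrete $G$-module
$$\Lambda:=\varinjlim_{k'}\Hom(H_0(\Spec k'),J)_\tors,$$
where $k'$ runs over the finite extensions of $k$ in $\bar k$.

\begin{prop}\label{rigid}
Suppose that $\Hom(H_0(\Spec k'),J)\otimes\Q/\Z=0$ for all finite $k'/k$. Then there are isomorphisms
$$H^i(K(X,Y))\cong H^i_\et(X,Y;\Lambda),$$
compatible with the arrows of $D$ and natural in $J$.
\end{prop}

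\begin{proof}
The analogue of \eqref{hyper} holds for $K$. As above, $\cF^i:=H^i_h(-,K_h)$ is a homotopy invariant presheaf with transfers. By \eqref{uct} it is the union of its $n$-torsion subpresheaves for $n$ prime to $p$.

By (R2), the \'etale sheafification of $\cF^i$ on smooth schemes is the inverse image of the Galois module $\varinjlim\cF^i(\Spec k')$. By \eqref{uct}, (H4) and the hypothesis, this module is $\Lambda$ for $i=0$ and is zero otherwise. By (R4), the $h$-sheafification of $\cF^i$ on all schemes of finite type has the same description.

These sheafifications are the cohomology sheaves of $K_h$, so $K_h\simeq\Lambda$. With (R3) we obtain an isomorphism $K\simeq R\Gamma_\et(-,\Lambda)$ in the derived category of presheaves, natural in $J$. Now take the fibres of the restriction maps from $X$ to $Y$.
\end{proof}

\subsection{Torsion theories}
Let $k$ be algebraically closed, and let $A\in\cA$ be killed by an integer $n$ prime to $p$. Represent the dual of $R\Gamma_\et(X,Y;\Z/n)$ by a bounded complex $P$ of finitely generated projective $\Z/n$-modules. \'Etale homology with coefficients in $A$ is
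$$H_i^\et(X,Y;A):=H_i(P\otimes A).$$
It is an ordinary homology theory, by the proof of Proposition \ref{basic}.

\begin{proof}[Proof of Theorem B]
By Theorem A, the object $A=H_0(\Spec k)$ is killed by an integer prime to $p$. The groups $\Hom(H_i,J)$ are torsion. So Proposition \ref{rigid} applies with $\Lambda=\Hom(A,J)$, and \eqref{uct} gives
$$\Hom(H_i(X,Y),J)\cong H^i_\et(X,Y;\Lambda)=H^i(\Hom(P,\Lambda))=\Hom(H_i^\et(X,Y;A),J).$$
These isomorphisms are natural in $J$ and compatible with the arrows of $D$. Hence $H\cong H^\et(-;A)$.
\end{proof}

\subsection{Proof of Theorem C}
Let $k$ be any infinite perfect field again, and let $H$ have torsion-free coefficients. Then each $\Hom(H_0(\Spec k'),J)$ is divisible, so Proposition \ref{rigid} applies. Below, $\Hom_G$ denotes continuous equivariant homomorphisms.

\begin{lemma}\label{injective}
The functor $\Hom_G(-,\Lambda)$ is exact on finite discrete $G$-modules, and
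$$H^i_\et(X,Y;\Lambda)\cong\Hom_G(\hat H_i(X,Y),\Lambda)$$
compatibly with the arrows of $D$.
\end{lemma}

\begin{proof}
Let $G'\subseteq G$ be open, and apply Proposition \ref{rigid} to the spectrum of its fixed field. We find that $\Lambda^{G'}$ is divisible and that $H^q(G',\Lambda)=0$ for $q>0$.

If $G'$ is normal, the Hochschild--Serre sequence shows that $\Lambda^{G'}$ is a cohomologically trivial $G/G'$-module. Being divisible, it is an injective $\Z[G/G']$-module \cite[Chapter IX]{Se}. Passing to the limit over $G'$, we get
$$H^q(G,\Hom(N,\Lambda))=0\quad\text{for } q>0$$
and every finite discrete $G$-module $N$. As $\Lambda$ is divisible, the first claim follows.

Since $\Lambda$ is divisible and torsion prime to $p$, we also have
$$H^i_\et(X_{\bar k},Y_{\bar k};\Lambda)=\varinjlim_n\Hom(\hat H_i(X,Y)/n,\Lambda).$$
This has no higher $G$-cohomology, and the Hochschild--Serre sequence gives the second claim.
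\end{proof}

The sequence \eqref{uct} now reads
\begin{equation}\label{uct2}
0\to\Hom(H_{i-1},J)\otimes\Q/\Z\to\Hom_G(\hat H_i,\Lambda)\to\Hom(H_i,J)_\tors\to0.
\end{equation}

\begin{lemma}\label{modn}
If $\cA$ is separated, there are isomorphisms
$$\Hom(H_i(X,Y)/n,J)\cong\Hom_G(\hat H_i(X,Y)/n,\Lambda)\qquad(n\geq1).$$
They are natural in $J$, and compatible with the arrows of $D$ and with reduction from a multiple of $n$ to $n$.
\end{lemma}

\begin{proof}
It suffices to show that the first term of \eqref{uct2} always vanishes, for we can then take $n$-torsion. Let $M=H_i(X,Y)$. Since $p$ is invertible on $M$, we need only prove that $\Hom(M,J)\otimes\Q_\ell/\Z_\ell=0$ for each prime $\ell\neq p$.

Let $t$ be a power of $\ell$ which kills the torsion of $H_i^\ell(X,Y)$, and let $N$ be the torsion-free quotient of this module. Put $\Gamma=\Hom_G(\hat H_i(X,Y),\Lambda)$. We claim that
$$t\,\Gamma\subseteq\ell^\nu\Gamma\quad\text{for all }\nu.$$
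This is clear on the part of $\Gamma$ prime to $\ell$. If $\gamma\in\Gamma$ is $\ell$-primary, then $t\gamma$ factors through $N/\ell^\mu$ for some $\mu$. By Lemma \ref{injective} it extends along the injection $\ell^\nu:N/\ell^\mu\to N/\ell^{\mu+\nu}$, which proves the claim. By \eqref{uct2}, the same inclusion holds with $\Hom(M,J)_\tors$ in place of $\Gamma$, for every $J$.

Given $n$, embed $M/n$ in an injective $J$, and let $\gamma:M\to J$ be the resulting morphism. Then $t\gamma$ is divisible by $\ell^\nu$, so it vanishes on $M[\ell^\nu]$. This says that $t\,M[\ell^\nu]\subseteq nM$. As $t$ does not depend on $n$ and $\cA$ is separated, $t\,M[\ell^\nu]=0$ for all $\nu$.

Hence $M/M[t]$ has no $\ell$-torsion. For any $J$, the subgroup $\Hom(M/M[t],J)$ of $\Hom(M,J)$ is therefore $\ell$-divisible, and the quotient is killed by $t$. So $\Hom(M,J)\otimes\Q_\ell/\Z_\ell=0$.
\end{proof}

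\begin{proof}[Proof of Theorem C]
The functor $\EHM(k)\to\Ab$ induced by $\hat H$ is faithful and exact. So Proposition \ref{basic} shows that $\tilde H$ is an ordinary theory with torsion-free coefficients. The values of this functor are products of finitely generated $\Z_\ell$-modules, one for each $\ell$, and these have no nonzero infinitely divisible element. Hence $\EHM(k)$ is separated.

Now let $H$ be as in the theorem. By the universal properties of $\Ab(D)$ and of Serre quotients, we have to show that $\hat H(\Theta)=0$ implies $H(\Theta)=0$, for $\Theta\in\Ab(D)$.

By Adelman's description of the free abelian category \cite{Ad}, there are finite direct sums $P_1,P_2,P_3$ of vertices of $D$, and matrices
$$P_1\xrightarrow{\alpha}P_2\xrightarrow{\beta}P_3$$
over the path algebra, such that $\Theta$ is the image of $\ker\beta\to\coker\alpha$. The hypothesis says that $\ker\hat H(\beta)\subseteq{\rm im}\,\hat H(\alpha)$.

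Fix $n\geq1$. The Artin--Rees lemma, applied at each prime dividing $n$, gives a multiple $m$ of $n$ such that
$$\hat H(\beta)^{-1}\big(m\hat H(P_3)\big)\subseteq\ker\hat H(\beta)+n\hat H(P_2).$$
Therefore the natural map of finite $G$-modules
$$\ker\big(\hat H(P_2)/m\to\hat H(P_3)/m\big)\longrightarrow\coker\big(\hat H(P_1)/n\to\hat H(P_2)/n\big)$$
is zero.

Apply the exact functor $\Hom_G(-,\Lambda)$. By Lemma \ref{modn}, the result is $\Hom(-,J)$ applied to the corresponding morphism
$$\ker\big(H(P_2)/m\to H(P_3)/m\big)\longrightarrow\coker\big(H(P_1)/n\to H(P_2)/n\big)$$
of $\cA$. As $J$ is arbitrary, this morphism is zero too. In particular $\ker H(\beta)$ maps to zero in $(\coker H(\alpha))/n$.

So the subobject $H(\Theta)$ of $\coker H(\alpha)$ is contained in $n\coker H(\alpha)$, for every $n$. Since $\cA$ is separated, $H(\Theta)=0$.
\end{proof}

\begin{cor}
Let $k$ be algebraically closed, and let $H$ be an ordinary homology theory with values in finitely generated abelian groups such that $H_0(\Spec k)=\Z$. Then $k$ has characteristic zero and $H\otimes\hat\Z\cong\hat H$. In particular, if $k=\C$, each $H_i(X,Y)$ is isomorphic to the corresponding singular homology group.
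\end{cor}

\begin{proof}
By Theorem A, $p$ is invertible in $\Z$, so $p=1$. We have $\Lambda=\Hom(\Z,J)_\tors$, so Lemma \ref{modn} gives compatible isomorphisms $H_i/n\cong\hat H_i/n$. Take the limit over $n$.
\end{proof}

\subsection{$\T$-motives}
For each triple $(X,f,\phi)$ as in (H4), fix the open set $\Omega$ given by the algebraic construction in Proposition \ref{basic}. Axioms (H1)--(H4) and torsion-freeness of the coefficients then form a regular theory $\T^{\rm ord}$, extending the theory $\T$ of \cite{BV} on affine pairs. By \cite{BP}, its category $\cA[\T^{\rm ord}]$ of constructible motives is a Serre quotient of $\Ab(D)$.

Consider the following rule of inference, where $\theta$ is a regular formula and $\alpha$ is a matrix over the path algebra of $D$:
$$\frac{\theta(x)\ \vdash\ \exists y\,\exists z\ (x=\alpha y+nz)\qquad\text{for every } n\geq1}{\theta(x)\ \vdash\ \exists y\ (x=\alpha y)}\eqno(\omega)$$

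\begin{cor}\label{complete}
The category $\EHM(k)$ is the largest separated Serre quotient of $\cA[\T^{\rm ord}]$. The regular theory of $\hat H$, which for $k\subseteq\C$ is that of singular homology, is the smallest deductively closed regular theory containing $\T^{\rm ord}$ and closed under $(\omega)$.
\end{cor}

\begin{proof}
As $\hat H$ is a model of $\T^{\rm ord}$, the category $\EHM(k)$ is a Serre quotient of $\cA[\T^{\rm ord}]$. It is separated, and by Theorem C every separated quotient factors through it.

The theory of $\hat H$ is closed under $(\omega)$, because $\coker\hat H(\alpha)$ has no nonzero infinitely divisible element.

Conversely, let $\T'\supseteq\T^{\rm ord}$ be closed under deduction and under $(\omega)$. Every object of $\cA[\T']$ embeds in the cokernel of some $\alpha:P_1\to P_2$. Every subobject of this cokernel is the image of a subobject of $P_2$ defined by a regular formula $\theta$, see \cite[\S 2.1]{BP}. So $(\omega)$ implies that $\cA[\T']$ is separated. By Theorem C the universal model of $\T'$ factors through $\EHM(k)$. Hence $\T'$ contains every regular sequent valid in $\hat H$.
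\end{proof}

\begin{thebibliography}{MVW}

\bibitem[Ad]{Ad} M. Adelman, Abelian categories over additive ones, J. Pure Appl. Algebra 3 (1973), 103--117.

\bibitem[BV]{BV} L. Barbieri-Viale, $\T$-motives, arXiv:1602.05053.

\bibitem[BV2]{BV2} L. Barbieri-Viale, Mixed motives, arXiv:2501.14106.

\bibitem[BCL]{BCL} L. Barbieri-Viale, O. Caramello and L. Lafforgue, Syntactic categories for Nori motives, arXiv:1506.06113.

\bibitem[BK]{BK} L. Barbieri-Viale and B. Kahn, Universal Weil cohomology, arXiv:2401.14127.

\bibitem[BP]{BP} L. Barbieri-Viale and M. Prest, Definable categories and $\T$-motives, Rend. Semin. Mat. Univ. Padova 139 (2018), 205--224.

\bibitem[Be]{Be} A. Beilinson, On the derived category of perverse sheaves, in: Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem[CD1]{CD1} D.-C. Cisinski and F. D\'eglise, Triangulated categories of mixed motives, Springer, 2019.

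\bibitem[CD2]{CD2} D.-C. Cisinski and F. D\'eglise, \'Etale motives, Compos. Math. 152 (2016), 556--666.

\bibitem[vD]{vD} R. van Dobben de Bruyn, The equivalence of several conjectures on independence of $\ell$, \'Epijournal G\'eom. Alg\'ebrique 4 (2020), Art. 16.

\bibitem[ES]{ES} S. Eilenberg and N. Steenrod, Foundations of algebraic topology, Princeton Univ. Press, 1952.

\bibitem[HMS]{HMS} A. Huber and S. M\"uller-Stach, Periods and Nori motives, Springer, 2017.

\bibitem[dJ]{dJ} A. J. de Jong, Smoothness, semi-stability and alterations, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky and C. Weibel, Lecture notes on motivic cohomology, Amer. Math. Soc., 2006.

\bibitem[Mi]{Mi} J. Milnor, Construction of universal bundles II, Ann. of Math. 63 (1956), 430--436.

\bibitem[N]{N} M. V. Nori, Constructible sheaves, arXiv:1808.02417.

\bibitem[RT]{RT} R. Ruimy and S. Tubach, Nori motives (and mixed Hodge modules) with integral coefficients, arXiv:2407.01462.

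\bibitem[Se]{Se} J.-P. Serre, Local fields, Springer, 1979.

\bibitem[SV]{SV} A. Suslin and V. Voevodsky, Singular homology of abstract algebraic varieties, Invent. Math. 123 (1996), 61--94.

\bibitem[V1]{V1} V. Voevodsky, Homology of schemes, Selecta Math. 2 (1996), 111--153.

\bibitem[V2]{V2} V. Voevodsky, Triangulated categories of motives over a field, in: Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, 188--238.

\end{thebibliography}

\end{document}
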